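# Asymptotic normality of maximum likelihood in hidden Markov models without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that the maximum likelihood estimator is asymptotically normal in hidden Markov models whose state space is not compact and whose log-densities are unbounded. The model may be misspecified. The uniform bounds on the transition density used in existing theory are replaced by a thin-tail condition that can be read off the model's densities. Under correct specification the estimator is efficient. The results apply to stochastic volatility with leverage, count data driven by a latent autoregression, and nonlinear state-space models.

## 1 Introduction

Hidden Markov models are routinely estimated by maximum likelihood, with standard errors computed from the Hessian of the log-likelihood. The theory behind this practice was built for hidden states with finite or compact support. In many applications, however, the hidden state is an autoregression on the real line. For such models the maximum likelihood estimator (MLE) is known to be consistent. Outside the linear-Gaussian case, its asymptotic normality has to our knowledge remained open, even for the stochastic volatility model of Taylor (1986). This paper settles the question for a broad class of models that includes Taylor's.

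Asymptotic normality was proved for finite state spaces by Baum and Petrie (1966) and Bickel, Ritov and Rydén (1998). Jensen and Petersen (1999), Douc and Matias (2001), and Douc, Moulines and Rydén (2004) allow general states, but require a transition density that is bounded above and away from zero. Douc, Moulines, Olsson and van Handel (2011) and Douc and Moulines (2012) removed this requirement from the proof of consistency. Sections 4.2 and 5.2 discuss these and other results.

Truncating the state space does not resolve the issue. Section 2 shows that the contraction on which the classical proofs rest disappears as the truncation is relaxed. It also gives a misspecified model in which the MLE is asymptotically normal at every truncation level but has a non-normal limit without truncation.

Our approach comes from Christensen (2022), who studies recursive utilities defined by recursions of the form $v=\beta\log \mathbb E[e^{v+u}\mid x]$. With unbounded states these are typically not contractions. He uses instead that their subgradients are conditional expectations under a distorted law. If the logarithm of the change of measure has thin tails, repeated distortion inflates exponential Orlicz norms so slowly that any geometric discounting dominates (his Lemma 3.1). Nothing needs to be assumed about the ergodic behavior of the distorted law.

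The likelihood of a hidden Markov model obeys a recursion of the same form, and its distorted law is the distribution of the states given the data. We show that Orlicz norms under this law grow at most linearly with the length of the time window. The new difficulty is that there is no discounting. We obtain a substitute from the thin-tail bound itself, which forces the distorted chain to forget at a geometric rate.

Two further ideas are borrowed. We localize the Orlicz bound by stopping at times when the state is moderate, as in the estimates of Ruelle (1976) for unbounded spins. We prove forgetting by exchanging segments of two independent paths. This is in the spirit of van den Berg (1993) and of the work on filter stability by Kleptsyna and Veretennikov (2008) and Douc, Fort, Moulines and Priouret (2009).

Section 3 develops these tools. Section 4 treats possibly misspecified models and Section 5 treats correctly specified ones. Proofs are collected in Appendix A.

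## 2 Non-contraction and non-normality without compactness

### 2.1 Non-contraction

The stochastic volatility model with leverage is
$$
Y_t=e^{X_{t-1}/2}\varepsilon_t,\qquad X_t=\mu+\varphi(X_{t-1}-\mu)+\sigma\eta_t, \tag{1}
$$
where the pairs $(\varepsilon_t,\eta_t)$ are i.i.d. centered normal with unit variances and correlation $\rho$. Only $Y_t$ is observed. Let $k(x,x',y)$ be the density of $(X_t,Y_t)$ given $X_{t-1}=x$. The log-likelihood is computed from the recursion $v_{t-1}=\mathbb T_tv_t$ with $v_n=0$, where
$$
\mathbb T_tf(x)=\log\int e^{f(x')}k(x,x',Y_t)\,dx'. \tag{2}
$$

The classical proofs use that $\mathbb T_t$ contracts the oscillation of $f$. When $\rho=0$,
$$
\log\frac{k(x,x',y)\,k(\tilde x,\tilde x',y)}{k(x,\tilde x',y)\,k(\tilde x,x',y)}=\frac{\varphi}{\sigma^2}(x-\tilde x)(x'-\tilde x').
$$
If the state is confined to an interval of half-width $M$, the contraction coefficient is therefore $\tanh(|\varphi|M^2/\sigma^2)$ (Birkhoff, 1957). For $\varphi=0.95$ and $M$ equal to three stationary standard deviations, this is within $10^{-75}$ of one. Without truncation it equals one.

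### 2.2 Non-normality

Ergodicity of the hidden chain cannot make up for this. Our example is adapted from homogeneous pinning models (Giacomin, 2007).

The chain starts at $0$ and moves from $x$ to $x+1$ or to $0$, each with probability $1/2$. It is uniformly ergodic. Given the states, the model generates two independent observations each period, with parameter $\theta\in[-1,1]$:

- $Y_t^1$ is $N(2\theta,1)$.
- $Y_t^2\in\{0,1\}$ equals one with probability $1/2$ after an upward move, and with probability $(1+\theta^2)2^{-x-2}$ after a move from $x$ to $0$.

Suppose that in the data the $Y_t^1$ are i.i.d. $N(0,1)$ and $Y_t^2\equiv1$. To truncate at level $M\ge1$, let an upward move from $M$ remain at $M$.

**Proposition 2.1.** *Without truncation, the average log-likelihood converges, up to a constant, to $-2\theta^2+\log(1+\theta^2/2)$. The MLE satisfies $\sqrt n\,\hat\theta_n\Rightarrow\hat u$, where $\hat u$ is not normally distributed. Under truncation at any level, $\sqrt n\,\hat\theta_n$ is asymptotically normal.*

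The limiting criterion here is smooth and has a unique nondegenerate maximum, so it gives no warning. The trouble is that, given the data, the final state is of order $n$. The conditions of the next section rule this out.

## 3 Preliminaries

### 3.1 The likelihood and its distorted law

Let $\lambda$ be a nonzero $\sigma$-finite measure on the state space $\mathcal X$. Let $\Theta\subset\mathbb R^d$ be compact and convex with nonempty interior. The data $\{Z_t\}_{t\in\mathbb Z}$ form a strictly stationary process. The vector $Z_t$ may contain the current observation, finitely many lags, and covariates.

A model consists of measurable functions $k_\theta(x,x',z)>0$ and $\chi_\theta(x)>0$, three times continuously differentiable in $\theta\in\Theta$. Its likelihood is
$$
L_n(\theta)=\int\chi_\theta(x_0)\prod_{t=1}^nk_\theta(x_{t-1},x_t,Z_t)\,\lambda(dx_0)\cdots\lambda(dx_n).
$$
Write $\ell_n=\log L_n$, and let $\hat\theta_n$ be a measurable maximizer of $\ell_n$ over $\Theta$. Dots denote derivatives in $\theta$.

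For an interval of integers $I=[a,b]$, put
$$
\psi_a=\log\chi_\theta(x_a),\qquad \psi_t=\log k_\theta(x_{t-1},x_t,Z_t)\quad(a<t\le b).
$$
Let $\Pi_I$ be the probability measure on $\mathcal X^I$ with density proportional to $\exp\sum_{t\in I}\psi_t$. It depends on $\theta$ and on the data. The transition kernels of $\Pi_{[0,n]}$ are the subgradients of the convex operators (2) at the functions $v_t$, so we call $\Pi_I$ the *distorted law*.

The derivatives of $\ell_n$ are sums of cumulants under $\Pi=\Pi_{[0,n]}$ (Louis, 1982). In particular,
$$
\dot\ell_n=\sum_t\Pi[\dot\psi_t],\qquad \ddot\ell_n=\sum_t\Pi[\ddot\psi_t]+\sum_{s,t}\operatorname{Cov}_\Pi(\dot\psi_s,\dot\psi_t). \tag{3}
$$

### 3.2 Thin-tailed kernels

**Condition T.** There are measurable functions $V\ge0$ on $\mathcal X$ and $\xi\ge1$ on the data space, and constants $\kappa\in[0,1)$, $K$ and $p\ge1$, such that the following hold for all $\theta,x,x',z$.

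- **(T1)** $\log k_\theta(x,x',z)\le\xi(z)+\kappa V(x)-V(x')$, and $\int e^{-\delta V}d\lambda<\infty$ for $\delta=(1-\kappa)/2$.
- **(T2)** For each $R$ there is a constant $K_R\ge0$ such that $\log k_\theta(x,x',z)\ge-K_R\,\xi(z)$ whenever $V(x),V(x')\le R$.
- **(T3)** The partial derivatives of $\log k_\theta(x,x',z)$ of orders one to three are bounded in absolute value by $K\big(\xi(z)+V(x)+V(x')+|\log k_\theta(x,x',z)|\big)^p$.

The initial density is required to be *admissible*. This means that $\chi_\theta(x')$ satisfies the same three bounds, with $V(x)$ replaced by $0$ and $\xi(z)$ by a constant. Enlarging $\xi$, we may take it to exceed that constant.

The substantive restriction is (T1). It is a pointwise relative of the multiplicative drift condition that Whiteley (2013) uses for particle filters. Conditions (T2) and (T3) ask only for positivity on sublevel sets of $V$ and for polynomial growth of scores.

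**Condition M.** The variable $\xi(Z_0)$ has moments of all orders. The strong mixing coefficients of $\{Z_t\}$ decay faster than every power of the lag.

### 3.3 Controlling the distortion

Write $\xi_t=\xi(Z_t)$ and $V_t=V(x_t)$, with $V_{a-1}=0$ on $I=[a,b]$. For $t\in I$ define
$$
S_t=\xi_t+\kappa V_{t-1}-V_t-\psi_t,\qquad W_t=\delta V_t+S_t,\qquad U_t=\xi_t+V_{t-1}+V_t+|\psi_t|.
$$
Here $S_t\ge0$ is the slack in (T1). By (T3), the derivatives of $\psi_t$ are bounded by $KU_t^p$.

We measure tails with the exponential Orlicz norm
$$
\|f\|_{\phi_1}=\inf\{r>0:\Pi_I[e^{|f|/r}]\le2\}.
$$
For each finite $q$, it dominates a constant multiple of the $L^q(\Pi_I)$ norm $\|f\|_q$.

The influence of outlying data is summarized by one stationary sequence. Put $\bar\xi=\mathbb E\xi_0+1$. Let $N_t$ be the smallest integer $N\ge4$ such that
$$
\sum_{|s-t|\le m}\xi_s\le\bar\xi(2m+1)\quad\text{and}\quad\max_{|s-t|\le m}\xi_s\le\sqrt m\qquad\text{for all }m\ge N. \tag{4}
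$$
It does not depend on $\theta$. Under Condition M it has moments of all orders (Lemma A.1).

From now on, $C$ and $c$ are positive nonrandom constants that may change from line to line. They do not depend on $\theta$, on time indices, or on intervals.

**Lemma 3.1.** *Let Conditions T and M hold.*

*(i) For every value of the data, $\Pi_I[\exp\sum_{s\in I}W_s]\le\exp(C\sum_{s\in I}\xi_s)$.*

*(ii) If $t\in I$ and $m\ge N_t$, then $\Pi_I[\exp\sum_{s\in I,\,|s-t|\le m}W_s]\le e^{Cm}$.*

*(iii) If $s,t\in I$, $m\ge N_t$ and $|s-t|\le m$, then $\|U_s\|_{\phi_1}\le Cm$.*

Part (iii) is the counterpart of the Orlicz bound in Christensen (2022). The next lemma supplies the discounting.

**Lemma 3.2.** *Let Conditions T and M hold, let $t\in I$ and $m\ge N_t$, and let $F$ be a function of $(x_{t-1},x_t)$, or of $x_t$ alone if $t$ is the left endpoint of $I$.*

*(i) Suppose that $I$ and $I'$ both contain $[t-m,t+m]$. Then*
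$$
|\Pi_I[F]-\Pi_{I'}[F]|\le Ce^{-cm}\big(\Pi_I[F^2]+\Pi_{I'}[F^2]\big)^{1/2}.
$$
*The two laws may be built from different admissible initial densities.*

*(ii) If $G$ depends only on $\{x_s:|s-t|\ge m\}$, then $|\operatorname{Cov}_{\Pi_I}(F,G)|\le Ce^{-cm}\|F\|_4\|G\|_4$.*

Geometric decay beats the polynomial growth allowed by Lemma 3.1(iii). This gives the following result.

**Proposition 3.1.** *Let Conditions T and M hold. Then:*

*(i) The limit $\zeta_t(\theta)=\lim_{m\to\infty}\Pi_{[t-m,t+m]}[\dot\psi_t]$ exists. It is stationary in $t$, has moments of all orders, and does not depend on $\chi$. The convergence holds in mean square, faster than every power of $m$.*

*(ii) There are random variables $\Delta_n$ with $\sup_n\mathbb E\Delta_n^2<\infty$ and $\sup_\theta|\dot\ell_n(\theta)-\sum_{t=1}^n\zeta_t(\theta)|\le\Delta_n$.*

*(iii) All partial derivatives of $\ell_n$ of orders one to three are bounded on $\Theta$ by $C\sum_{t=0}^nN_t^{3p+2}$.*

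## 4 Application 1: Misspecified models

### 4.1 Setting

In this section the data need not come from the model. The target of estimation is the maximizer of the limiting average log-likelihood. Fix a reference point $\theta^\circ\in\Theta$.

### 4.2 Existing results

Douc and Moulines (2012) prove consistency under misspecification with non-compact states, but give no limit distribution. Mevel and Finesso (2004) and Pouzo, Psaradakis and Sola (2022) obtain limit distributions with finitely many states. We know of no limit distribution under misspecification for nonlinear models with non-compact states.

### 4.3 New results

**Theorem 4.1.** *Let Conditions T and M hold. Then:*

*(i) Almost surely, $n^{-1}(\ell_n-\ell_n(\theta^\circ))$ converges in $C^2(\Theta)$ to a nonrandom function $\ell$ that does not depend on $\chi$.*

*(ii) For each $\theta$, $n^{-1/2}(\dot\ell_n(\theta)-n\dot\ell(\theta))\Rightarrow N(0,\Sigma(\theta))$, where $\Sigma(\theta)=\lim_n n^{-1}\operatorname{Var}\sum_{t=1}^n\zeta_t(\theta)$.*

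*Suppose also that $\ell$ has a unique maximizer $\theta_*$, that $\theta_*$ is interior, and that $H=-\ddot\ell(\theta_*)$ is nonsingular. Then:*

*(iii) Almost surely $\hat\theta_n\to\theta_*$ and $-n^{-1}\ddot\ell_n(\hat\theta_n)\to H$. Moreover,*
$$
\sqrt n(\hat\theta_n-\theta_*)\Rightarrow N\big(0,\,H^{-1}\Sigma(\theta_*)H^{-1}\big).
$$

*(iv) For any bounded prior density that is continuous and positive at $\theta_*$, the posterior law of $\sqrt n(\theta-\hat\theta_n)$ converges almost surely in total variation to $N(0,H^{-1})$.*

In the examples, $\lambda$ is Lebesgue measure and $\chi_\theta$ is a nondegenerate Gaussian density whose parameters are smooth in $\theta$. Such a density is admissible.

**Example 1: Stochastic volatility.** Consider (1) with $\theta=(\mu,\varphi,\sigma,\rho)$ and $\Theta\subset\mathbb R\times(-1,1)\times(0,\infty)\times(-1,1)$. Put $\varepsilon=ye^{-x/2}$ and $\eta=(x'-\mu-\varphi(x-\mu))/\sigma$. Uniformly on $\Theta$,
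$$
c(\varepsilon^2+\eta^2)-C\le-\log k_\theta(x,x',y)-x/2\le C(1+\varepsilon^2+\eta^2). \tag{5}
$$
Let $\bar\varphi=\max_\Theta|\varphi|$ and $A=1/(1-\bar\varphi)$. Since $c\eta^2\ge A|x'|-A\bar\varphi|x|-C$, we get
$$
\log k_\theta\le C+(A\bar\varphi+\tfrac12)|x|-A|x'|.
$$
So (T1) holds with $V(x)=A|x|$, $\kappa=(1+\bar\varphi)/2$ and $\xi(y)=C(1+y^2)$.

The upper bound in (5) gives (T2). The derivatives of $\log k_\theta$ are polynomials in $(x,\varepsilon,\eta)$ with bounded coefficients, so the lower bound in (5) gives (T3). Conditions T and M therefore hold for any stationary return series that has all moments and mixes faster than polynomially. □

**Example 2: Counts with a latent autoregression.** Let $X_t$ be a centered Gaussian AR(1) process with transition density $q_\theta$ and coefficient in $(-1,1)$. Given the states, let $Y_t$ be Poisson with mean $e^r$, where $r=w_t'\beta+X_t$ and the covariates $w_t$ are bounded (cf. Zeger, 1988). Take $Z_t=(Y_t,w_t)$.

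The Poisson probability $g$ is at most one. Hence (T1) and (T2) hold with $V(x)=|x|$ and $\xi=C(1+y^2)$. The derivatives of $\log g$ are bounded by $C(y+e^r)$, and
$$
e^r\le|\log g|+y|r|\le|\log k_\theta|+|\log q_\theta|+y|r|.
$$
This gives (T3). □

**Example 3: Informative observations.** Let $X_t=f_\theta(X_{t-1})+\eta_t$ and $Y_t=h_\theta(X_t)+\varepsilon_t$. Here $\varepsilon_t$ is Gaussian and $\eta_t$ is independent of it and either Gaussian or Student. Suppose that $f_\theta$, $h_\theta$ and their first three $\theta$-derivatives grow at most polynomially, and that $|h_\theta(x)|\ge c|x|-C$, uniformly on $\Theta$.

Then $\log k_\theta\le C+|y|-c|x'|$. Condition T holds with $\kappa=0$, $V(x)=c|x|$ and $\xi=C(1+y^2)$. The hidden dynamics need not be stable, because the observations supply the thin tails. □

## 5 Application 2: Correctly specified models

### 5.1 Setting

Now let $Z_t=Y_t$, and let $k_\theta(x,\cdot,\cdot)$ be the density of $(X_t,Y_t)$ given $X_{t-1}=x$ with respect to a product measure $\lambda\otimes\nu$. Write $P_\theta$ for the stationary law of the chain $(X_t,Y_t)$. The data are generated under an interior point $\theta_0$. Let $\mathcal I_m$ be the Fisher information of $(Y_1,\dots,Y_m)$ at $\theta_0$.

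**Condition C.**

- **(C1)** For each $\theta$, the chain is irreducible, aperiodic and geometrically ergodic, and the stationary density of $X_t$ is admissible. Also, $\sup_\theta\mathbb E_\theta[\xi(Y_1)^j]<\infty$ for every $j$.
- **(C2)** For $\theta\ne\theta_0$, the process $\{Y_t\}$ has different laws under $P_\theta$ and $P_{\theta_0}$.
- **(C3)** $\mathcal I_m$ is nonsingular for some $m$.

### 5.2 Existing results

The normality theorems cited in the introduction do not cover (1), because its transition density is not bounded away from zero. Douc, Moulines, Olsson and van Handel (2011) prove consistency in a class that contains the basic stochastic volatility model. Douc, Olsson and Roueff (2020) prove posterior consistency.

Fuh (2006) states asymptotic normality for general state spaces by a different method, which Fuh and Pang (2024) pursue. Jensen (2010) reports problems with the first of these papers. As we understand its conditions, they also require moments of the largest ratio of observation densities across states, and this ratio is infinite in (1).

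### 5.3 New results

**Theorem 5.1.** *Let Conditions T and C hold. Then all hypotheses of Theorem 4.1 hold, with $\theta_*=\theta_0$ and*
$$
H=\Sigma(\theta_0)=\mathcal I:=\lim_{n\to\infty}n^{-1}\mathcal I_n.
$$
*The matrix $\mathcal I$ is positive definite, and the model is locally asymptotically normal at $\theta_0$. For every admissible initial density, the MLE is asymptotically efficient, and*
$$
\sqrt n(\hat\theta_n-\theta_0)\Rightarrow N(0,\mathcal I^{-1}),\qquad 2\{\ell_n(\hat\theta_n)-\ell_n(\theta_0)\}\Rightarrow\chi^2_d .
$$

The proof of identification follows the separation argument of Douc, Moulines, Olsson and van Handel (2011). The finite-block criterion (C3) is modeled on the result of Douc (2005) for uniformly mixing chains.

**Example 1: Stochastic volatility (continued).** The state is a stationary Gaussian AR(1) process, and $Y_t$ has all moments uniformly on $\Theta$. So (C1) holds.

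Put $R_t=\log Y_t^2$ and $v=\sigma^2/(1-\varphi^2)$. For absolute constants $c_1$ and $c_2$,
$$
\mathbb E_\theta R_1=\mu+c_1,\qquad \operatorname{Var}_\theta R_1=v+c_2,
$$
$$
\operatorname{Cov}_\theta(R_1,R_2)=\varphi v,\qquad \mathbb E_\theta[\operatorname{sign}(Y_1)R_2]=\sigma\rho\sqrt{2/\pi}.
$$
Thus $\theta$ is a smooth function of four moments of $(Y_1,Y_2)$, which gives (C2).

If $u'\mathcal I_2u=0$, then identity (10) below shows that all four moments have zero derivative in the direction $u$. This forces $u=0$, which gives (C3).

The MLE in model (1) is therefore asymptotically normal and efficient at every interior parameter value, and the usual Hessian-based standard errors are valid. The same argument applies when $\rho$ is fixed at zero. □

## Appendix A: Proofs

### A.1 Ancillary results

We use three published results.

**(F1)** (Yokoyama, 1980.) Let $\{\eta_t\}$ be stationary and centered, with all moments finite and with strong mixing coefficients that decay faster than every power. Then $\mathbb E|\sum_{t=1}^n\eta_t|^r=O(n^{r/2})$ for every $r\ge2$.

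**(F2)** (Ibragimov and Linnik, 1971, Theorem 18.6.2.) Let $\{Z_t\}$ mix as in Condition M, and let $\eta_t$ be a fixed measurable function of $\{Z_{t+s}\}_{s\in\mathbb Z}$. Suppose that $\mathbb E\eta_0=0$, $\mathbb E\eta_0^4<\infty$, and
$$
\sum_m\big\|\eta_0-\mathbb E[\eta_0\mid Z_{-m},\dots,Z_m]\big\|_{L^2}<\infty.
$$
Then $n^{-1}\operatorname{Var}\sum_{t=1}^n\eta_t$ has a finite limit $\omega^2$, and $n^{-1/2}\sum_{t=1}^n\eta_t\Rightarrow N(0,\omega^2)$.

**(F3)** A stationary, irreducible, aperiodic and geometrically ergodic Markov chain has geometrically decaying mixing coefficients (Nummelin and Tuominen, 1982). Moreover, let $\bar f_n$ be the average over $n$ periods of a bounded function $f$ of finitely many consecutive terms. For each $\epsilon>0$ there is $c>0$ such that $P(|\bar f_n-\mathbb Ef|>\epsilon)\le2e^{-cn}$ for all large $n$ (Dedecker and Gouëzel, 2015).

**Lemma A.1.** *Under Condition M, $N_0$ has moments of all orders.*

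*Proof.* If $N_0>m\ge4$, one of the inequalities in (4) fails at some radius $j\ge m$. Hence
$$
P(N_0>m)\le\sum_{j\ge m}\Big\{P\Big(\sum_{|s|\le j}(\xi_s-\mathbb E\xi_0)>2j+1\Big)+(2j+1)P(\xi_0>\sqrt j)\Big\}.
$$
By (F1) and Markov's inequality, the summands decay faster than every power of $j$. □

### A.2 Proof for Section 2

*Proof of Proposition 2.1.* Consider the joint probability of a path and of the event $Y_t^2\equiv1$. Remove a factor $1/4$ for each period. An upward move then has weight $1$, and a completed excursion from $0$ of length $j$ has weight $(1+\theta^2)2^{-j}$.

Summing over compositions of $l\ge1$, the paths that are at $0$ at time $l$ have total weight $\frac{1+\theta^2}2(1+\theta^2/2)^{l-1}$. Decomposing by the last visit to $0$ gives
$$
\ell_n(\theta)-\ell_n(0)=2\theta\sum_{t=1}^nY_t^1-2n\theta^2+\log\frac{G_n(\theta)}{G_n(0)},
$$
where
$$
G_n(\theta)=1+\frac{1+\theta^2}2\sum_{l=0}^{n-1}\Big(1+\frac{\theta^2}2\Big)^l.
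$$
This proves the first claim.

Put $\theta=u/\sqrt n$ and $\mathsf N=n^{-1/2}\sum_tY_t^1$, which is standard normal. The criterion becomes $2u\mathsf N-2u^2+\Phi_n(u)$, with $\Phi_n$ nonrandom. We have $\Phi_n(u)\le u^2/2+\log2$, so the maximizers are tight. Locally uniformly,
$$
\Phi_n(u)\to\Phi(u)=\log\int_0^1e^{su^2/2}\,ds.
$$

Let $s$ have density proportional to $e^{rs}$ on $[0,1]$, where $r=u^2/2$. Its variance is at most $\min(1/4,r^{-2})$. Therefore $\Phi'(u)=u\,\mathbb Es$ and $\Phi''(u)=\mathbb Es+2r\operatorname{Var}s\le2$.

The limiting criterion is thus strictly concave, and $\sqrt n\,\hat\theta_n\Rightarrow\hat u$, where $4\hat u-\Phi'(\hat u)=2\mathsf N$. The ratio $\Phi'(u)/u$ tends to $1/2$ at zero and to $1$ at infinity. So $\hat u$ is a strictly increasing, non-affine function of $\mathsf N$, and it is not normal.

Under truncation, $G_n(\theta)$ is a row sum of the $n$th power of a finite primitive matrix whose entries are affine in $\theta^2$. By Perron–Frobenius theory, $n^{-1}\log G_n\to\log\varrho$ in $C^2[-1,1]$, where $\varrho(\theta)$ is the Perron root. Entrywise comparison gives $\varrho(\theta)\le(1+\theta^2)\varrho(0)$. The limiting criterion therefore has a unique maximum at $0$, with second derivative at most $-2$. Since $G_n$ is even, $\dot\ell_n(0)=2\sum_tY_t^1$. A Taylor expansion of the first-order condition gives asymptotic normality. □

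### A.3 Proofs for Section 3

*Proof of Lemma 3.1.* Fix $R_0>0$ such that $D=\{V\le R_0\}$ has positive measure. Its measure is finite by (T1). Let $A=\int e^{-\delta V}d\lambda$ and $R\ge R_0$.

**Step 1: the change of measure on a block.** Let $a-1\le u<v\le b+1$ be such that $B=\{u+1,\dots,v-1\}$ is nonempty. The terms $\psi_s$ that involve $x_B$ are those with $s\in B^+:=\{u+1,\dots,v\}\cap I$. Condition on the coordinates outside $B$, and suppose that $V_u\le R$ and $V_v\le R$. Here we set $V_{b+1}=0$.

Summing the definition of $S_s$, and using $1-\kappa=2\delta$ and $S_s\ge0$,
$$
\sum_{B^+}\psi_s\le\sum_{B^+}\xi_s+R-2\delta\sum_BV_s-\sum_BS_s. \tag{6}
$$
To bound the normalizing constant from below, integrate only over $D^B$ and use (T2). Only the first and last terms can need the constant $K_R$, so
$$
\int\exp\Big(\sum_{B^+}\psi_s\Big)d\lambda^B\ge\lambda(D)^{|B|}\exp\Big(-K_{R_0}\sum_{B^+}\xi_s-2K_R\max_{B^+}\xi_s\Big).
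$$

Now take as reference measure the law of i.i.d. states with distribution $A^{-1}e^{-\delta V}\lambda$. By the last two displays, the conditional density of $x_B$ relative to this measure is at most $\exp(\Lambda-\sum_BW_s)$, where
$$
\Lambda=R+2K_R\max_{B^+}\xi_s+C_0\sum_{B^+}\xi_s,\qquad C_0=1+K_{R_0}+\log^+\frac A{\lambda(D)}.
$$
We used $|B|\le\sum_{B^+}\xi_s$. Note that $C_0$ does not depend on $R$. It follows that
$$
\Pi_I\Big[\mathbf 1\{V_u\le R,\ V_v\le R\}\exp\sum_BW_s\Big]\le e^\Lambda. \tag{7}
$$
Taking $B=I$ and $R=R_0$ proves (i).

**Step 2: localization.** Fix $R\ge R_0$ with $\delta R\ge2C_0\bar\xi+2$, and let $J=I\cap[t-m,t+m]$. Let $\tau_-$ be the last index of $I$ before $J$ at which $V_s\le R$, or $a-1$ if there is none. Let $\tau_+$ be the first such index after $J$, or $b+1$ if there is none.

On the event $\{\tau_-=u,\tau_+=v\}$, the block $B$ contains $J$. At each of the $l=|B\setminus J|$ remaining indices we have $W_s\ge\delta R$. By (7),
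$$
\Pi_I\Big[\mathbf 1\{\tau_-=u,\tau_+=v\}\exp\sum_JW_s\Big]\le e^{\Lambda-\delta Rl}.
$$
The set $B^+$ lies within distance $m'=m+l+1$ of $t$. Using (4) and $2K_R\sqrt{m'}\le K_R^2+m'$,
$$
\Lambda-\delta Rl\le R+K_R^2+m'+C_0\bar\xi(2m'+1)-(2C_0\bar\xi+2)l\le Cm-l.
$$
At most $l+1$ pairs $(u,v)$ correspond to a given $l$. Summing over $l\ge0$ proves (ii).

**Step 3: the Orlicz norm.** Put $W_{a-1}=0$. Since $|\psi_s|\le\xi_s+V_{s-1}+V_s+S_s$,
$$
U_s\le2\xi_s+2\delta^{-1}(W_{s-1}+W_s). \tag{8}
$$
Part (ii) at radius $m+1$ gives $\Pi_I[e^{W_{s-1}+W_s}]\le e^{Cm}$, where we may take $C\ge1$. By Jensen's inequality with the power $(\log2)/(Cm)$, we get $\|W_{s-1}+W_s\|_{\phi_1}\le Cm/\log2$. Also $\xi_s\le\sqrt m$ by (4). This proves (iii). □

*Proof of Lemma 3.2.* Draw $X\sim\Pi_I$ and $X'\sim\Pi_{I'}$ independently. In (i), put $G=1$. In (ii), let $X'$ have the same law as $X$. In both cases we must bound
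$$
\mathbb E[(F(X)-F(X'))G(X)],
$$
where the expectation is taken with the data held fixed.

**Step 1: marks.** Call the pair $(s-1,s)$ *edge $s$*. The *left side* consists of the edges $t-m<s\le t-1$, and the *right side* of the edges $t<s\le t+m$. A side is *complete* if all its edges lie in $I$. In (i), both sides are complete for both intervals.

For an edge $s$ of a complete side, abbreviate $k_s=k_\theta(\cdot,\cdot,Z_s)$ and put
$$
w_s=k_s(X_{s-1},X_s)\,k_s(X'_{s-1},X'_s),\qquad \tilde w_s=k_s(X_{s-1},X'_s)\,k_s(X'_{s-1},X_s).
$$
Given the two paths, mark these edges independently with probabilities $\min(1,\tilde w_s/w_s)$.

Let $i$ be the leftmost marked edge on the left side, and $j$ the rightmost marked edge on the right side. If the left side is incomplete, set $i=a$. If the right side is incomplete, set $j=b+1$. Let $\mathcal B$ be the event that some complete side has no mark.

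**Step 2: exchange.** On the event that $i$ and $j$ take given values, the density of $(X,X')$ is obtained from the product density by two changes:

- At the marked edges $i$ and $j$, the factor $w$ becomes $\min(w,\tilde w)$.
- At the edges of complete sides that lie to the left of $i$ or to the right of $j$, the factor $w$ becomes $(w-\tilde w)^+$.

Exchange $X_r$ and $X'_r$ for $i\le r<j$. This interchanges $w$ and $\tilde w$ at the two marked edges and leaves every other factor unchanged. If $i=a$, the factor $\chi_\theta(X_a)\chi_\theta(X'_a)$ is also unchanged, since this case arises only in (ii). So the exchange preserves the density.

The exchanged indices include those on which $F$ depends, and they lie at distance less than $m$ from $t$. So the exchange reverses the sign of $(F(X)-F(X'))G(X)$. Only the event $\mathcal B$ therefore contributes to the expectation. By Hölder's inequality, it remains to show that $P(\mathcal B)\le Ce^{-cm}$.

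**Step 3: marks are frequent.** By Lemma 3.1(ii) and Markov's inequality, outside an event of probability $2e^{-m}$,
$$
\sum_{s\in I,\,|s-t|\le m}\big(V(X_s)+V(X'_s)\big)\le Cm.
$$
Call an edge $s$ *good* if $\xi_s$ and the four values of $V$ at its endpoints are all at most $R_1$. By the last display and (4), a large enough constant $R_1$ leaves at most $m/4$ edges that are not good. Since $m\ge4$, each complete side then has at least $m/2$ good edges.

On a good edge, (T1) and (T2) bound $|\log w_s|$ and $|\log\tilde w_s|$ by a constant. So a good edge is marked with probability at least some constant $\epsilon>0$. Hence
$$
P(\mathcal B)\le2e^{-m}+2(1-\epsilon)^{m/2}. \qquad\square
$$

*Proof of Proposition 3.1.* We first justify differentiating under the integral. By (T3), the derivatives of $\exp\sum_I\psi_s$ of order at most three are bounded by $C(\sum_IU_s)^{3p}\exp\sum_I\psi_s$. By (6) with $B=I$ and by (8), this is at most a data-dependent multiple of $\exp(-\delta\sum_IV_s)$, uniformly in $\theta$. That function is integrable. So (3) and its third-order analogue hold.

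Let $f_s$ stand for any partial derivative of $\psi_s$ of order one to three. By (T3) and Lemma 3.1(iii), for $s,t\in I$ and $q\le8$,
$$
\|f_s\|_q\le C\max(N_t,|s-t|)^p. \tag{9}
$$

**Part (i).** By (9) and Lemma 3.2(i), the sequence $\Pi_{[t-m,t+m]}[\dot\psi_t]$ is Cauchy. Its limit does not depend on $\chi$ and satisfies $|\zeta_t|\le CN_t^p$. It is a fixed function of the shifted data, so it is stationary.

The same two results show that whenever $I\supset[t-m,t+m]$,
$$
|\Pi_I[\dot\psi_t]-\zeta_t|\le\epsilon_t(m):=CN_t^p\big(e^{-cm}+\mathbf 1\{N_t>m\}\big).
$$
By Lemma A.1, $\mathbb E\epsilon_0(m)^2$ decays faster than every power of $m$.

**Part (ii).** By (3) and (9), we may take
$$
\Delta_n=CN_0^p+\sum_{t=1}^n\epsilon_t(\min(t,n-t)).
$$
Minkowski's inequality bounds its second moment uniformly in $n$.

**Part (iii).** Each derivative of $\ell_n$ is a finite combination of sums of three kinds: means $\Pi[f_t]$, covariances of $f_s$ and $f_t$, and third cumulants of $f_r$, $f_s$ and $f_t$. By (9), each mean is at most $CN_t^p$.

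For a covariance, put $j=|s-t|$. If $j\le N_t$, then (9) bounds it by $CN_t^{2p}$. If $j>N_t$, then Lemma 3.2(ii) with $m=j-1$, together with (9), bounds it by $Cj^{2p}e^{-cj}$. The sum over $s$ is at most $CN_t^{2p+1}$.

For a third cumulant, order the three indices. Let $t$ be an extreme index at the larger distance $j$ from the middle one. The other two indices $r$ and $s$ then lie at distances between $j$ and $2j$ from $t$. The cumulant equals
$$
\operatorname{Cov}_\Pi\big(f_t,\ (f_r-\Pi[f_r])(f_s-\Pi[f_s])\big).
$$
As before, this is at most $CN_t^{3p}$ if $j\le N_t$, and at most $Cj^{3p}e^{-cj}$ otherwise. At most $C(j+1)$ triples share the same pair $(t,j)$. Their total contribution for given $t$ is therefore at most $CN_t^{3p+2}$. Summing over $t$ completes the proof. □

### A.4 Proof for Section 4

*Proof of Theorem 4.1.* **(i)** The data are mixing, hence ergodic. By Proposition 3.1(iii), Lemma A.1 and the ergodic theorem, the functions $n^{-1}(\ell_n-\ell_n(\theta^\circ))$ are almost surely bounded in $C^3(\Theta)$. By the Arzelà–Ascoli theorem, they are relatively compact in $C^2(\Theta)$.

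Since $\sum_nn^{-2}\mathbb E\Delta_n^2<\infty$, we have $\Delta_n/n\to0$ almost surely. So for each fixed $\theta$, almost surely $n^{-1}\dot\ell_n(\theta)\to\mathbb E\zeta_0(\theta)$. Applying this on a countable dense set shows that there is only one limit point $\ell$, and that it is nonrandom. It satisfies $\ell(\theta^\circ)=0$ and $\dot\ell=\mathbb E\zeta_0$, so it does not depend on $\chi$.

**(ii)** The variable $\Pi_{[-m,m]}[\dot\psi_0]$ is a function of $Z_{-m},\dots,Z_m$. By Proposition 3.1(i), (F2) therefore applies to every linear combination of the coordinates of $\zeta_t-\mathbb E\zeta_0$. The claim follows from Proposition 3.1(ii) and the Cramér–Wold device.

**(iii)** Uniform convergence and uniqueness of the maximizer give $\hat\theta_n\to\theta_*$. Part (i) then gives convergence of the Hessian. For large $n$ the estimator is interior, so
$$
0=n^{-1/2}\dot\ell_n(\theta_*)+\Big(\int_0^1n^{-1}\ddot\ell_n\big(\theta_*+r(\hat\theta_n-\theta_*)\big)\,dr\Big)\sqrt n(\hat\theta_n-\theta_*).
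$$
The integral converges to $-H$, and $\dot\ell(\theta_*)=0$. Now apply (ii).

**(iv)** The matrix $H$ is positive definite. By (i), almost surely
$$
\ell_n(\hat\theta_n+u/\sqrt n)-\ell_n(\hat\theta_n)\to-u'Hu/2\quad\text{for every }u.
$$
For large $n$ we also have $\ell_n(\theta)-\ell_n(\hat\theta_n)\le-cn|\theta-\hat\theta_n|^2$ on $\Theta$. Near $\theta_*$ this follows from convergence of the Hessians. Elsewhere it follows from uniform convergence and the boundedness of $\Theta$. By dominated convergence, the posterior density of $u$ converges in $L^1$. □

### A.5 Proof for Section 5

*Proof of Theorem 5.1.* Condition M follows from (C1) and (F3). Since $\ell$ and $\zeta_t$ do not depend on $\chi$, we may take $\chi_\theta$ to be the stationary density in Steps 1–4. Then $L_n(\theta)$ is the density of $(Y_1,\dots,Y_n)$ under $P_\theta$.

**Step 1: identification.** Let $\theta\ne\theta_0$. By (C2), there is a bounded function $f$ of finitely many consecutive observations such that $|\mathbb E_\theta f-\mathbb E_{\theta_0}f|=3\epsilon>0$. Let $A_n$ be the event that the sample average of $f$ is within $\epsilon$ of $\mathbb E_{\theta_0}f$.

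By (F3), $P_{\theta_0}(A_n)\to1$, and $P_\theta(A_n)\le2e^{-cn}$ for large $n$. With this value of $c$,
$$
P_{\theta_0}\big(A_n\cap\{L_n(\theta)\ge e^{-cn/2}L_n(\theta_0)\}\big)\le e^{cn/2}P_\theta(A_n)\to0.
$$
Theorem 4.1(i) now gives $\ell(\theta)\le\ell(\theta_0)-c/2$. So $\theta_0$ is the unique maximizer.

**Step 2: differentiating expectations.** Fix $n$. Because $L_n$ does not involve $Z_0$, we may apply Lemma 3.1(i) with $Z_0=y_1$. Together with (8) and Jensen's inequality, it gives
$$
\Big\|\sum_{t=0}^nU_t\Big\|_{\phi_1}\le C\sum_{t=1}^n\xi(y_t).
$$
So the derivatives of $L_n(\theta)$ of order at most three are bounded by $CL_n(\theta)\big(\sum_t\xi(y_t)\big)^{3p}$.

Let $f=f(y_1,\dots,y_n)$ satisfy $\sup_\theta\mathbb E_\theta f^2<\infty$. By (C1) and the Cauchy–Schwarz inequality, the products of $f$ with these derivatives are bounded in $L^1(\nu^n)$, uniformly in $\theta$. By Taylor's formula with integral remainder and Fubini's theorem, $\mathbb E_\theta f$ has a second-order expansion at $\theta_0$, obtained by differentiating under the integral. In particular,
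$$
\partial_\theta\mathbb E_\theta f\big|_{\theta_0}=\mathbb E_{\theta_0}[f\,\dot\ell_n(\theta_0)]. \tag{10}
$$
Taking $f=1$ in the expansion gives $\mathbb E_{\theta_0}\dot\ell_n(\theta_0)=0$ and $\mathcal I_n=-\mathbb E_{\theta_0}\ddot\ell_n(\theta_0)$.

**Step 3: the information equality.** By Proposition 3.1(ii), $n^{-1}\mathcal I_n=n^{-1}\operatorname{Var}\dot\ell_n(\theta_0)\to\Sigma(\theta_0)$. By Proposition 3.1(iii), the variables $n^{-1}\ddot\ell_n(\theta_0)$ are bounded in $L^2$. They converge almost surely to $-H$, so $n^{-1}\mathcal I_n\to H$ as well.

**Step 4: nonsingularity.** Fix $u\ne0$, and take $m$ as in (C3). Put
$$
f=\operatorname{sign}(u'\dot\ell_m(\theta_0)),\qquad F_n=\sum_{t=0}^{n-m}f(Y_{t+1},\dots,Y_{t+m}).
$$
By stationarity, $\mathbb E_\theta F_n=(n-m+1)\mathbb E_\theta f$. Applying (10) to $f$ and to $F_n$,
$$
(n-m+1)\,\mathbb E_{\theta_0}|u'\dot\ell_m(\theta_0)|=\operatorname{Cov}\big(F_n,u'\dot\ell_n(\theta_0)\big)\le(\operatorname{Var}F_n)^{1/2}(u'\mathcal I_nu)^{1/2}.
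$$
The expectation on the left is positive by (C3), and $\operatorname{Var}F_n=O(n)$ by (F1). Dividing by $n$ and letting $n\to\infty$ gives $u'\mathcal Iu>0$.

**Step 5: conclusion.** Put $\Gamma_n=n^{-1/2}\sum_{t=1}^n\zeta_t(\theta_0)$, so that $\Gamma_n\Rightarrow N(0,\mathcal I)$. For any admissible $\chi$, Proposition 3.1(ii) and Theorem 4.1 give, uniformly for bounded $u$,
$$
\ell_n(\theta_0+u/\sqrt n)-\ell_n(\theta_0)=u'\Gamma_n-\tfrac12u'\mathcal Iu+o_P(1).
$$
They also give
$$
\sqrt n(\hat\theta_n-\theta_0)=\mathcal I^{-1}\Gamma_n+o_P(1).
$$
With the stationary $\chi$, the first display is local asymptotic normality. The second is the expansion that characterizes efficient estimators (van der Vaart, 1998, Chapter 8). Substituting the second display into the first gives the $\chi^2_d$ limit. □
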